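\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[all]{xy}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Classification of heterotic T-duals]{Doubled string structures and the classification of heterotic T-duals}
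\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the T-duals of a principal torus bundle carrying a gauge bundle and a string structure. The gauge group is any compact Lie group, and the torus need only preserve the connection up to gauge transformations. We find a single integral obstruction and prove that it vanishes exactly when the background is a reduction of a string structure on the base for a doubled group. This double is unique, and the T-duals are its reductions by isotropic central tori. T-dual backgrounds have isomorphic reduced Courant algebroids and equivalent equations of motion, although their gauge groups may differ. This extends the heterotic T-duality of Baraglia and Hekmati and gives a global form of Narain duality, including the exchange of $E_8\times E_8$ with $Spin(32)/\Z_2$.
\end{abstract}

\maketitle

\section{Introduction}

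Heterotic supergravity on a manifold $X$ involves a metric $g$, a dilaton $\varphi$, a connection $A$ on a principal $G$-bundle $P\to X$ and a $3$-form $H$ with $dH=\la F\wedge F\ra$. The integral refinement of this equation is a string structure on $P$. When the theory is compactified on a flat $n$-torus, its dualities form the Narain group $O(n+16,n;\Z)$ \cite{nar}. They mix torus directions with gauge directions, and they relate the two heterotic theories to one another \cite{gin}.

When $X\to M$ is a non-trivial principal bundle for a torus $T$, duality changes the topology of $X$. Without gauge fields the existence and classification of duals was settled by Bunke, Rumpf and Schick \cite{brs}, and Cavalcanti and Gualtieri interpreted the duality as an isomorphism of Courant algebroids \cite{cg}. Baraglia and Hekmati \cite{bh} brought in the gauge field by applying ordinary T-duality to a string class $h\in H^3(P;\Z)$. They take $G$ connected and semisimple, assume that the action of $T$ lifts to $P$, and require a class $\kappa\in H^2(G;H^1(T))$ to vanish in addition to the usual obstruction. They obtain a dual with the same gauge group and an isomorphism of transitive Courant algebroids. Under a positivity condition on the fields they show that the equations of motion are preserved.

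Here we remove these hypotheses and determine all of the duals. The group $G$ may be any compact Lie group, at any non-degenerate level, and the connection need only be invariant up to gauge transformations. Proposition \ref{gauge} shows that in this situation, after a reduction of structure group, $P$ is a principal bundle over $M$ for an extension
\[
1\to G\to K\to T\to 1 .
\]
The case $K=G\times T$ is the one in \cite{bh}. We regard a string structure as a relative class $s\in H^4(BG,X;\Z)$ and call $(K,G,P,s)$ a \emph{background}.

A \emph{double} is a principal $D$-bundle $C\to M$ with a string structure $\sigma$, and a \emph{polarisation} is an isotropic central torus $S\subset D$. These data reduce to a background with $K=D/S$ and $\fg=\fs^\perp/\fs$, and two reductions of the same double and the same dimension are called T-dual. To each background we attach a class
\[
o(s)\in H^2(BK,M;H^2(T;\Z)),
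\]
which is zero for circle bundles. Our main result, Theorem \ref{main}, says that reduction is a bijection on isomorphism classes:
\begin{equation}\label{bij}
\{\text{polarised doubles over }M\}\ \longrightarrow\ \{\text{backgrounds over }M\text{ with }o(s)=0\}.
\end{equation}
Thus a background has a T-dual if and only if $o(s)=0$. Its duals correspond to the rational isotropic $n$-planes in the Lie algebra of the centre of $D$, modulo automorphisms of the double (Corollary \ref{classification}). No torsion information is discarded.

Proposition \ref{comparison} compares this with \cite{bh}. For simply connected $G$ and $K=G\times T$ our obstruction is equivalent to the usual one, and the duals of \cite{bh} come from a particular family of polarisations. The same proposition shows that $\kappa$ is no obstruction once the dual gauge group is allowed to be a finite cover of $G$. In general the gauge group changes more substantially, and Section \ref{secsphere} gives an example in which $SU(2)$ is dual to $SO(3)\times\Z_2$. Theorem \ref{closed} shows that a background with connected structure group inside $E_8\times E_8$ or $Spin(32)/\Z_2$ has all of its duals inside one of these two groups. For circle bundles over a simply connected base connectedness is not needed. We do not prove this last statement for all disconnected structure groups; see Remark \ref{limits}.

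Every T-dual pair gives an isomorphism of reduced Courant algebroids (Proposition \ref{courant}). The dual fields exist precisely when a transversality condition holds. This condition is automatic for a positive definite level and is weaker than the positivity condition of \cite{bh} (Proposition \ref{admissible}). Whenever the dual fields exist, the equations of motion are preserved (Theorem \ref{eom}).

There has been much work on this subject since \cite{bh}. Garcia-Fernandez \cite{gf} proved that an isomorphism of reduced Courant algebroids, once given, exchanges solutions of the generalised Ricci flow and of the Killing spinor equations; see also \cite{sv}. Cort\'es and David \cite{cd} constructed T-duals of transitive Courant algebroids of neutral signature, assuming that certain real cohomology classes are integral. These results concern Courant algebroids and do not determine an integral string structure or the global form of the dual gauge group. In the physics literature, Evslin and Minasian \cite{em} described the action of the Narain group on the Chern classes of torus bundles and abelian gauge bundles. Isra\"el, Melnikov, Minasian and Proto \cite{immp} studied it over K3 surfaces, allowing non-abelian factors and gauge bundles which are not pulled back from the base.

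The idea of a double is also not new. The language of doubled tori and polarisations is Hull's \cite{hull}. \v{S}evera \cite{sev} explains Poisson--Lie T-duality by reducing one equivariant Courant algebroid by different Lagrangian subgroups. For trivial $G$, our doubles amount to maps into the classifying space of \cite{brs}, or to bundles for the $2$-group of Nikolaus and Waldorf \cite{nw}. Our contribution is the existence and uniqueness of the double for every compact gauge group, together with its consequences. The proof runs the argument for ordinary T-duality one degree higher, over the pair $(BK,M)$, with a central extension in place of the dual torus bundle. Higher degree forms of T-duality have appeared for other purposes, for instance in \cite{fss}.

The paper is arranged as follows. Section \ref{secstring} introduces string structures and backgrounds. Section \ref{sectd} proves the bijection (\ref{bij}), compares it with \cite{bh} and constructs the isomorphism of Courant algebroids. Section \ref{secex} contains examples, including the two gauge groups of rank $16$. Section \ref{secgm} describes how generalised metrics transform, and Section \ref{seceom} treats the equations of motion.

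\section{String structures and torus symmetries}\label{secstring}

\subsection{String structures}

Structure groups are compact Lie groups and are not assumed to be connected. Base spaces are connected, cohomology has integer coefficients unless indicated, and pullbacks are usually suppressed. For a torus $T$ we write $\Lambda_T\subset\ft$ for the kernel of the exponential map and $T^\vee$ for the torus with lattice $\Lambda_T^*$. We use the standard facts that $H^2(BG;\Lambda_T)=\Hom(G,T)$ and that $H^3(BG;\Lambda_T)$ classifies central extensions of $G$ by $T$ \cite[Section 6]{as}. Chern--Weil theory identifies $H^4(BG;\R)$ with the invariant quadratic forms $\la x,x\ra$ on $\fg$. We normalise it so that $H^2(BT)=\Lambda_T^*$.

For a principal $G$-bundle $P\to X$, let $H^*(G,P)$ be the relative cohomology of the map $X\simeq EG\times_GP\to BG$. It is a module over $H^*(BG)$, and there is an exact sequence
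\begin{equation}\label{les}
H^{k-1}(BG)\to H^{k-1}(X)\to H^k(G,P)\to H^k(BG)\to H^k(X).
\end{equation}
A homomorphism $G\to G'$ with an equivariant map $P\to P'$ induces a map $H^*(G',P')\to H^*(G,P)$. As $X$ is connected, $H^0(G,P)$ vanishes for all coefficients. As $\pi_1BG$ is finite, $H^1(G,P)$ vanishes for torsion-free coefficients.

\begin{definition}
A \emph{string structure} on $P$ is a class $s\in H^4(G,P)$. Its \emph{level} is its image $\ell\in H^4(BG)$. We say that $s$ is \emph{non-degenerate} if the form $\la\ ,\ \ra$ on $\fg$ defined by $\ell$ is non-degenerate.
\end{definition}

Thus a string structure is an isomorphism class of trivialisations of $\ell(P)$, taken modulo the finite group $H^3(BG)$. That group vanishes when $G$ is simply connected, a term which for us includes connected. Restriction to the trivial subgroup sends $s$ to its \emph{string class} $h\in H^4(1,P)=H^3(P)$. The next lemma shows that for simply connected $G$ the two notions agree.

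\begin{lemma}\label{restrict}
Let $G'\subset G$ be a closed normal subgroup with $G/G'$ connected and semisimple. Then $H^4(G,P;\R)\to H^4(G',P;\R)$ is an isomorphism. If $G/G'$ is simply connected, the same holds over $\Z$.
\end{lemma}
\begin{proof}
Consider the Leray--Serre spectral sequence $H^p(G,P;H^q(G/G'))\Rightarrow H^{p+q}(G',P)$. With the stated coefficients, $H^1(G/G')=H^2(G/G')=0$ and $H^3(G/G')$ is torsion-free. Hence every non-zero term with $q>0$ has total degree at least $5$.
\end{proof}

\subsection{Heterotic Courant algebroids}\label{secca}

We follow the conventions of \cite[Section 3]{bh}. In the Cartan model, a class in $H^4(G,P;\R)$ is an invariant form $\la\ ,\ \ra$ together with an equivariant $3$-form $\Phi$ on $P$ such that $d_G\Phi=\la\ ,\ \ra$, taken modulo $d_G$-exact forms. Let $A$ be a connection with curvature $F$, and let $H\in\Omega^3(X)$ satisfy $dH=\la F\wedge F\ra$. Then
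\[
\Phi(A,H)=H-CS_3(A)-\la A,\cdot\ra,\qquad CS_3(A)=\la A\wedge F\ra-\tfrac16\la A\wedge[A\wedge A]\ra,
\]
is such a form. We say that $(A,H)$ \emph{represents} $s$ if $\Phi(A,H)$ gives the image of $s$ in real cohomology. Since $H^3(BG;\R)=0$, the sequence (\ref{les}) shows that every $A$ is part of a representative, with $H$ unique up to exact forms. For $a\in\Omega^1(X,\fg_P)$ put
\begin{equation}\label{relcs}
\begin{aligned}
CS(a;A)&=2\la a\wedge F\ra+\la a\wedge d_Aa\ra+\tfrac13\la a\wedge[a\wedge a]\ra\\
&=CS_3(A+a)-CS_3(A)+d\la A\wedge a\ra .
\end{aligned}
\end{equation}
Replacing $(A,H)$ by $(A+a,H+CS(a;A))$ adds $d_G\la A\wedge a\ra$ to $\Phi$, so it preserves the class represented.

The \emph{heterotic Courant algebroid} $\cH(A,H)$ is the bundle $TX\oplus\fg_P\oplus T^*X$, with quadratic form $\xi(Y)+\la x,x\ra$ on $Y+x+\xi$ and bracket
\begin{equation}\label{bracket}
\begin{aligned}
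{}[Y+x+\xi,Y'+x'+\xi']={}&[Y,Y']+\nabla_Yx'-\nabla_{Y'}x-[x,x']-F(Y,Y')\\
&+\mathcal{L}_Y\xi'-i_{Y'}d\xi+i_{Y'}i_YH\\
&+2\la x',i_YF\ra-2\la x,i_{Y'}F\ra+2\la\nabla x,x'\ra .
\end{aligned}
\end{equation}
Two representatives of $s$ give algebroids which are isomorphic through the $A$- and $B$-shifts of \cite[Section 3.3]{bh}.

\subsection{Symmetries up to gauge transformations}

\begin{definition}\label{defbg}
A \emph{background} of rank $n$ over $M$ is a quadruple $(K,G,P,s)$. Here $G\subset K$ is a closed normal subgroup such that $T=K/G$ is an $n$-torus, $P\to M$ is a principal $K$-bundle, and $s$ is a non-degenerate string structure on the $G$-bundle $P\to X=P/G$.
\end{definition}

The space $X$ is a principal $T$-bundle over $M$. By averaging, $s$ has a representative with $A$ invariant under $K$ and $H$ invariant under $T$. The action of $K$ on $\cH=\cH(A,H)$ factors through $T$, so the invariant sections form a Courant algebroid $\cH/T$ on $M$. The shifts relating two invariant representatives can be chosen invariant. Hence $\cH/T$ depends only on the background, up to isomorphism.

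Definition \ref{defbg} covers every connection whose gauge equivalence class is invariant.

\begin{proposition}\label{gauge}
Let $X\to M$ be a principal $T$-bundle and $P'\to X$ a principal $G'$-bundle with a non-degenerate string structure $s'$ and a connection $A$. Suppose that each element of $T$ is covered by an automorphism of $(P',A)$. Then there is a background $(K,G,P,s)$ with torus bundle $X$ such that $P\subset P'$ is a reduction to $G\subset G'$, the class $s$ is the restriction of $s'$, and $A$ restricts to a $K$-invariant connection on $P$.
\end{proposition}
\begin{proof}
The automorphisms of $(P',A)$ covering elements of $T$ form a closed group of isometries of a Kaluza--Klein metric on $P'$. They preserve the compact fibres of $P'\to M$, so they form a compact Lie group. A maximal torus of this group maps onto $T$, and it contains a subtorus $\tilde T$ which maps onto $T$ with finite kernel $\Delta$.

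For $p\in P'$ define a homomorphism $\rho_p\colon\Delta\to G'$ by $\delta(p)=p\,\rho_p(\delta)$. Nearby homomorphisms from a finite group to $G'$ are conjugate and $X$ is connected, so all $\rho_p$ are conjugate to one homomorphism $\rho$. Therefore $P=\{p:\rho_p=\rho\}$ is a reduction of $P'$ to the centraliser $G$ of $\rho(\Delta)$. It is preserved by $\tilde T$ and by parallel transport. The group
\[
K=(G\times\tilde T)/\{(\rho(\delta)^{-1},\delta):\delta\in\Delta\}
\]
acts freely on $P$ with quotient $M$, preserves $A$, and satisfies $K/G=T$. Finally, $\fg$ is the fixed subspace of a finite group of isometries of $\fg'$, so it is non-degenerate.
\end{proof}

\section{Heterotic T-duality}\label{sectd}

\subsection{Doubles and polarisations}\label{secdouble}

Sections \ref{secdouble}--\ref{secclass} are topological and apply equally when $M$ is a CW complex. All isomorphisms cover the identity of $M$.

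\begin{definition}
A \emph{double} over $M$ is a principal $D$-bundle $C\to M$ with a non-degenerate string structure $\sigma\in H^4(D,C)$. A \emph{polarisation} of rank $n$ is a central $n$-torus $S\subset D$ whose Lie algebra $\fs$ is isotropic.
\end{definition}

Let $L$ be the level of $\sigma$ and let $z\in H^2(BS;\Lambda_S)$ be the universal class. Write $m,\mathrm{pr}\colon S\times D\to D$ for the multiplication and the projection. Since $H^4(BS)$ is torsion-free, $L$ restricts to zero on $BS$. By the K\"unneth formula,
\begin{equation}\label{mult}
m^*L=\mathrm{pr}^*L+c\cup z
\end{equation}
for a unique $c\in H^2(BD;\Lambda_S^*)$. Here and below, cup products include the pairing of dual lattices. The class $c$ is a homomorphism $\chi_S\colon D\to T=S^\vee$ with derivative $x\mapsto2\la x,\cdot\ra|_{\fs}$. Thus $\chi_S$ is surjective, and its kernel $N$ contains $S$ and has Lie algebra $\fs^\perp$. We set
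\[
K=D/S,\qquad G=N/S,\qquad P=C/S,\qquad X=P/G=C/N .
\]
This gives a commutative square
\begin{equation}\label{square}
\xymatrix{(N,C)\ar[r]\ar[d]&(D,C)\ar[d]\\ (G,P)\ar[r]&(K,P).}
\end{equation}
On classifying spaces the horizontal maps are principal $T$-bundles and the vertical maps have fibre $BS$. We will treat $(G,P)$ and $(D,C)$ as a dual pair over $(K,P)$, with $(N,C)$ as the correspondence space.

Two polarisations are \emph{complementary} if the pairing between their Lie algebras is perfect.

\begin{lemma}\label{complement}
Let $\fz$ be the Lie algebra of the centre of $D$. Polarisations correspond to rational isotropic subspaces of $\fz$, and each has a complementary polarisation.
\end{lemma}
\begin{proof}
The first statement is clear. The space $\fz$ is the fixed subspace of $D$ in $\fd$, so it is non-degenerate. The form on $\fz$ is rational because $L$ is integral. In a non-degenerate rational quadratic space, every isotropic subspace is perfectly paired with another one.
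\end{proof}

\subsection{The obstruction class}

Fix $K,G,P$ as in Definition \ref{defbg} and put $\Lambda=\Lambda_T$. We take $BG=EK/G$, which is a principal $T$-bundle over $BK$. After multiplying $EK$ by a contractible space containing $M$, we may assume that $M$ is a subspace of $BK$. Its preimage in $BG$ is $X$. There is a spectral sequence
\begin{equation}\label{ss}
E_2^{p,q}=H^p(K,P;\wedge^q\Lambda^*)\ \Rightarrow\ H^{p+q}(G,P)
\end{equation}
whose columns $p=0,1$ vanish. Consequently $H^4(G,P)$ has filtration at least $2$, and no differential enters $E^{2,2}$ or $E^{3,1}$.

\begin{definition}
The \emph{obstruction class} of $s\in H^4(G,P)$ is its component
\[
o(s)\in E_\infty^{2,2}\subset H^2(K,P;\wedge^2\Lambda^*).
\]
When $o(s)=0$, we write $e(s)\in E^{3,1}_\infty\subset H^3(K,P;\Lambda^*)$ for the next component.
\end{definition}

We work with singular cochains. By pullback from the universal $T$-bundle, choose a cocycle $c\in C^2(BK;\Lambda)$ representing the homomorphism $K\to T$, and a cochain $u\in C^1(BG;\Lambda)$ with $du=c$. The restriction of $u$ to a fibre identifies $H^1(T)$ with $\Lambda^*$, and we use it to fix the sign of $e(s)$.

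\begin{lemma}\label{lemG}
Let $e\in C^3(BK,M;\Lambda^*)$ be a cocycle. A class $s\in H^4(G,P)$ satisfies $o(s)=0$ and $e(s)=[e]$ if and only if $s=[b+u\cup e]$ for a cochain $b$ with
\begin{equation}\label{db}
b\in C^4(BK,M),\qquad db+c\cup e=0 .
\end{equation}
The kernel of $H^4(K,P)\to H^4(G,P)$ is $c\cup H^2(K,P;\Lambda^*)$.
\end{lemma}
\begin{proof}
If (\ref{db}) holds, then $b+u\cup e$ is a cocycle which vanishes on $X$. By multiplicativity of (\ref{ss}) it has filtration $3$ and leading term $[e]$.

Conversely, suppose that $o(s)=0$ and $e(s)=[e]$. The differential $d_2\colon E_2^{p,1}\to E_2^{p+2,0}$ is cup product with $c$, up to sign. Hence $[c\cup e]=0$ and (\ref{db}) has a solution $b$. The difference $s-[b+u\cup e]$ has filtration $4$, so it comes from $H^4(K,P)$ and can be absorbed into $b$.

The last assertion holds because the only differential which can enter $E^{4,0}$ comes from $E_2^{2,1}$.
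\end{proof}

\subsection{Central extensions}

Put $S=T^\vee$, so that $\Lambda_S=\Lambda^*$. An \emph{extension} of $(K,P)$ is a central extension $D$ of $K$ by $S$, together with a principal $D$-bundle $C$ and an identification $C/S=P$. Taking $N$ to be the preimage of $G$, we again obtain the square (\ref{square}). We model $\varpi\colon BD\to BK$ as a bundle with fibre $BS$ and put $BN=BG\times_{BK}BD$. The bundle $C$ lifts the inclusion of $M$ to $BD$, and hence that of $X$ to $BN$.

The relative cohomology $H^k(\varpi)$ is computed by pairs $(x,y)\in C^k(BK)\oplus C^{k-1}(BD)$, with differential $(x,y)\mapsto(dx,x-dy)$. There is a spectral sequence
\begin{equation}\label{ss2}
H^p(BK;\tilde H^q(BS))\ \Rightarrow\ H^{p+q+1}(\varpi),
\end{equation}
with constant coefficients because $S$ is central. In particular $H^3(\varpi;\Lambda^*)=H^2(BS;\Lambda^*)$. Represent the class corresponding to $z$ by a pair $(e,v)$, so that $dv=e$. By subtracting from $v$ a cochain on $BK$ which extends $v|_M$, we arrange that $v$ and $e$ vanish on $M$. The class
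\[
e(D,C)=[e]\in H^3(K,P;\Lambda^*)
\]
is the image of $[(e,v)]$ under the map induced by $M\to BD$. It is therefore independent of the choices.

\begin{lemma}\label{lemext}
The map $(D,C)\mapsto e(D,C)$ is a bijection from isomorphism classes of extensions of $(K,P)$ onto $H^3(K,P;\Lambda^*)$.
\end{lemma}
\begin{proof}
The isomorphism classes form an abelian group $\mathcal{E}$ under Baer sum. There is an exact sequence
\[
\Hom(K,S)\to H^2(M;\Lambda^*)\to\mathcal{E}\to H^3(BK;\Lambda^*)\to H^3(M;\Lambda^*).
\]
The first map forms the associated $S$-bundle. The second sends an $S$-bundle $Q$ to $(K\times S,P\times_MQ)$. The third records $D$, and the fourth is the obstruction to lifting $P$ to $D$.

The class $e(D,C)$ is defined for extensions by any torus and is natural under homomorphisms of tori, so it is additive. Its image in $H^3(BK;\Lambda^*)$ is the class of $D$. For $(K\times S,P\times_MQ)$ we may start from the pair $(0,z)$, and the normalisation on $M$ shows that $-[e]$ is the coboundary of the Chern class of $Q$. Thus we have a map to the sequence (\ref{les}) which commutes up to sign. The five lemma applies.
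\end{proof}

\begin{lemma}\label{lemD}
Let $(D,C)$ be an extension. The level of a class $\sigma\in H^4(D,C)$ satisfies (\ref{mult}), with $c$ the class of $D\to K\to T$, if and only if $\sigma=[b+c\cup v]$ for a solution $b$ of (\ref{db}). Moreover, $H^4(G,P)\to H^4(N,C)$ is injective.
\end{lemma}
\begin{proof}
We may compute $H^*(\varpi)$ using cochains which vanish on $M$. From the formula for the differential, $\sigma$ has the stated form exactly when
\begin{equation}\label{cone}
[(0,\sigma)]=[(c\cup e,c\cup v)]\quad\text{in }H^5(\varpi).
\end{equation}
Pulling $\varpi$ back along itself gives the trivial bundle $\mathrm{pr}\colon BS\times BD\to BD$, and the induced map of total spaces is $m$. We obtain a map
\[
H^5(\varpi)\to H^5(\mathrm{pr})=H^4(BS\times BD)/\mathrm{pr}^*H^4(BD)
\]
which sends the two sides of (\ref{cone}) to $m^*L$ and $c\cup z$.

This map is injective. Indeed, the only terms of (\ref{ss2}) which contribute to $H^5(\varpi)$ are $H^4(BS)$ and $H^2(BK;\Lambda)=\Hom(K,T)$. Both inject into the corresponding terms for $\mathrm{pr}$, whose spectral sequence degenerates. So (\ref{cone}) is equivalent to $m^*L-c\cup z\in\mathrm{pr}^*H^4(BD)$. Restriction to $BD$ shows that this is equivalent to (\ref{mult}).

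The kernel of $H^4(G,P)\to H^4(N,C)$ is a quotient of the fourth relative cohomology of $BN\to BG$. By the analogue of (\ref{ss2}), that group is $H^1(BG;H^2(BS))=0$.
\end{proof}

\subsection{Classification of T-duals}\label{secclass}

\begin{theorem}\label{main}
\begin{enumerate}
\item Let $S$ be a polarisation of a double $(D,C,\sigma)$. There is a unique $s\in H^4(G,P)$ with the same image in $H^4(N,C)$ as $\sigma$. The quadruple $(K,G,P,s)$ is a background with $o(s)=0$, called the \emph{reduction} by $S$.
\item Every background with $o(s)=0$ is the reduction of a polarised double. This polarised double is unique up to an isomorphism inducing the identity of the background.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The pair $(D,C)$ is an extension of $(K,P)$. By Lemma \ref{lemD} we have $\sigma=[b+c\cup v]$ with $b$ as in (\ref{db}). Put $s=[b+u\cup e]$. On $BN$,
\begin{equation}\label{key}
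(b+c\cup v)-(b+u\cup e)=d(u\cup v),
\end{equation}
and $u\cup v$ vanishes on $X$. So $s$ and $\sigma$ agree in $H^4(N,C)$. By Lemma \ref{lemD} this property determines $s$. Lemma \ref{lemG} gives
\begin{equation}\label{ee}
o(s)=0,\qquad e(s)=e(D,C).
\end{equation}
The form defined by $s$ is the one induced on $\fs^\perp/\fs$, so it is non-degenerate.

(2) Suppose that $o(s)=0$. By Lemma \ref{lemext} there is an extension with $e(D,C)=e(s)$. Choose $(e,v)$ for it as above. By Lemma \ref{lemG} we may write $s=[b+u\cup e]$, and we put $\sigma=[b+c\cup v]$. By (\ref{key}) the classes $s$ and $\sigma$ agree in $H^4(N,C)$. By Lemma \ref{lemD} the level of $\sigma$ satisfies (\ref{mult}). It follows that $\fs$ is isotropic, that $\fs^\perp=\mathfrak{n}$, and that $\fs$ is perfectly paired with $\fd/\mathfrak{n}$. The induced form on $\mathfrak{n}/\fs=\fg$ is non-degenerate, and hence so is the form on $\fd$. Thus $(D,C,\sigma)$ is a double, and $S$ is a polarisation with the required reduction.

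For uniqueness, consider two polarised doubles with this reduction. In each of them $\chi_S$ identifies the polarisation with $T^\vee$. By (\ref{ee}) and Lemma \ref{lemext} we may assume that they have the same extension $(D,C)$. Let $\sigma,\sigma'$ be their string structures. By Lemma \ref{lemD}, $\sigma'-\sigma$ is the pullback of a class in $H^4(K,P)$. This class vanishes in $H^4(N,C)$, and therefore in $H^4(G,P)$. By Lemma \ref{lemG},
\[
\sigma'=\sigma+c\cup a\qquad\text{for some }a\in H^2(K,P;\Lambda^*).
\]
We shall find an automorphism $\alpha$ of the extension with $\alpha^*\sigma=\sigma'$.

Regard $S$ as a principal bundle over a point, so that $z\in H^2(S,S;\Lambda^*)$. The image of $a$ in $H^2(BK;\Lambda^*)$ is a homomorphism $f\colon K\to S$ whose associated bundle is trivial. Hence $f$ is part of a map $(f,t)\colon(K,P)\to(S,S)$. By (\ref{les}), the class $a-(f,t)^*z$ comes from $H^1(M;\Lambda^*)=[M,S]$. After multiplying $t$ by a suitable map $M\to S$ we have $a=(f,t)^*z$. Define
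\[
\alpha(k)=f(k)\,k\quad(k\in D),\qquad\alpha(p)=p\,t(p)\quad(p\in C),
\]
where $f$ and $t$ are pulled back to $D$ and $C$. This is an automorphism of the extension. It is the composite of $((f,t),\mathrm{id})$ with the multiplication $m\colon(S\times D,S\times C)\to(D,C)$.

We claim that
\[
m^*\sigma=\mathrm{pr}^*\sigma+c\cup z\quad\text{in }H^4(S\times D,S\times C).
\]
By (\ref{mult}) the difference of the two sides has level zero. So it comes from $H^3(M)$, and it lies in the image of $\mathrm{pr}^*$. It also restricts to zero along the section $(D,C)\to(S\times D,S\times C)$ of $\mathrm{pr}$. This proves the claim. Pulling back by $((f,t),\mathrm{id})$ gives $\alpha^*\sigma=\sigma+c\cup a=\sigma'$.
\end{proof}

\begin{definition}
Two backgrounds of rank $n$ over $M$ are \emph{T-dual} if they are isomorphic to reductions of the same double. The duality is \emph{full} if the two polarisations are complementary.
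\end{definition}

A full duality is one in which all $n$ directions are dualised. Theorem \ref{main} and Lemma \ref{complement} give the following.

\begin{corollary}\label{classification}
A background has a T-dual if and only if $o(s)=0$, and then it has a full T-dual. This is always the case for $n=1$. T-duality is an equivalence relation on the backgrounds with $o(s)=0$. The isomorphism classes of T-duals of such a background are in bijection with the rational isotropic $n$-planes in $\fz$, modulo the automorphisms of its double $(D,C,\sigma)$.
\end{corollary}

\subsection{T-duality of string classes}

We now compare our definition with the earlier ones. Let $S=T^\vee$, and let $R$ be the homotopy fibre of $c\cup z\colon B(T\times S)\to K(\Z,4)$. Bunke, Rumpf and Schick construct classes of degree $3$ on the two torus bundles over $R$. They prove that the T-dual pairs over a space $B$, in the ordinary sense, are exactly the pullbacks of this universal pair \cite[Section 2]{brs}. The next lemma holds for a suitable sign in the identification of their dual torus with $S$, and we fix that sign.

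\begin{lemma}\label{ordinary}
Let $P$ be a principal $T$-bundle and $\hat P$ a principal $S$-bundle over $B$. Classes $h\in H^3(P)$ and $\hat h\in H^3(\hat P)$ are T-dual in the ordinary sense if and only if they are the reductions, by $S$ and by $T$, of a class $\tau\in H^4(T\times S,P\times_B\hat P)$ of level $c\cup z$.
\end{lemma}
\begin{proof}
The classes $\tau$ are the pullbacks of the tautological class in $H^4(B(T\times S),R)$ along lifts of the classifying map to $R$. Reduction commutes with pullback, so it suffices to treat $B=R$. There
\[
P\simeq BS\times K(\Z,3),\qquad\hat P\simeq BT\times K(\Z,3),\qquad P\times_R\hat P\simeq K(\Z,3).
\]
The two reductions of the tautological class are generators of $H^3(P)$ and $H^3(\hat P)$ with the same pullback to the fibre product. The universal classes of \cite{brs} also have the same pullback, and they are generators because their leading terms are indivisible. The two pairs therefore agree up to a common sign. That sign is absorbed by inverting $S$.
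\end{proof}

\begin{proposition}\label{comparison}
Let $G$ be connected and semisimple, let $P\to M$ be a principal $G\times T$-bundle, and put $P_0=P/T$. Let $h\in H^3(P)$ be a string class in the sense of \cite{bh}, so that its real restriction to $G$ is the Cartan class of a non-degenerate form.
\begin{enumerate}
\item Let $(\hat P,\hat h)$ be any ordinary T-dual of $(P,h)$ over $P_0$. Let $\kappa\in H^2(G;\Lambda^*)=\Hom(\pi_1G,S)$ be the Chern class of $\hat P$ on a fibre of $P_0\to M$, and put $\hat G=\tilde G/\ker\kappa$, where $\tilde G$ is the universal cover. Then $\hat P$ is a principal $\hat G$-bundle over a principal $S/\mathrm{im}\,\kappa$-bundle $\hat X\to M$, and $\hat h$ is a string class for $\hat G$ with the same form on $\fg$.
\item Suppose that $G$ is simply connected, and let $s$ be the string structure with string class $h$. Then $o(s)=0$ if and only if $h$ is T-dualisable over $P_0$. In that case $D=G\times Z$ for a torus $Z$, and the duals of \cite{bh} are exactly the reductions by polarisations $\hat S$ with $Z=\hat S\times S$. The Chern classes of $X$ and $\hat X$ satisfy $\ell(P_0)+c\cup\hat c=0$ in $H^4(M;\Z)$.
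\end{enumerate}
\end{proposition}
\begin{proof}
(1) An action of a compact connected group lifts to a principal torus bundle if the Chern class extends to equivariant cohomology \cite{hy}. As $\tilde G$ is $2$-connected, its action on $P_0$ lifts to $\hat P$. The subgroup $\pi_1G$ then acts through a homomorphism to $S$. Restriction to a fibre of $P_0$ identifies this homomorphism with $\kappa$, up to sign. So $\hat P\to M$ is a principal bundle for $\hat K=(\tilde G\times S)/\pi_1G$. This group contains $\hat G$, with quotient $S/\mathrm{im}\,\kappa$.

The space $C=P\times_{P_0}\hat P$ is a principal bundle for $D=T\times\hat K$. An orbit of $\hat G$ in $C$ maps isomorphically to a fibre of $\hat P\to\hat X$ and covers a fibre of $P\to X$. Since $h=\hat h$ on $C$, the restriction of $\hat h$ to $\hat G$ is the pullback of $h|_G$. This proves (1).

For later use, put $N=\hat K$ and $\hat N=T\times\hat G$, and take $\tau$ from Lemma \ref{ordinary}. By Lemma \ref{restrict}, the classes $\tau,h,\hat h$ extend uniquely to
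\[
\sigma\in H^4(D,C;\R),\qquad s\in H^4(G,P;\R),\qquad\hat s\in H^4(\hat G,\hat P;\R).
\]
The same lemma identifies $H^4(N,C;\R)$ with $H^4(S,C;\R)$, so $\sigma$ and $s$ agree there. Likewise $\sigma$ and $\hat s$ agree in $H^4(\hat N,C;\R)$. The form on $\fd$ is the orthogonal sum of the given form on $\fg$ and the hyperbolic form on $\ft\oplus\fs$.

(2) If $G$ is simply connected, the preceding paragraph holds over $\Z$, with $D=G\times T\times S$ and $L=\ell+c\cup z$. So every dual in \cite{bh} is a reduction of the stated kind, and its existence implies $o(s)=0$. The relation between the Chern classes is the equation $L(C)=0$.

Conversely, suppose that $o(s)=0$. Since $H^3(B(G\times T))=0$, the double has $D=G\times Z$ for a torus $Z$. The lattice $\Lambda_Z$ is even for the form $2\la\ ,\ \ra$, and this form identifies $\Lambda_Z/\Lambda_S$ with $\Lambda_S^*$. Hence $\Lambda_S$ has an isotropic complement. For any such complement $\Lambda_{\hat S}$, the restriction of $\sigma$ to $H^4(Z,C)$ is a class $\tau$ as in Lemma \ref{ordinary}, over $C/Z=P_0$. The string classes of the two reductions are therefore ordinary T-duals.
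\end{proof}

\subsection{T-duality of Courant algebroids}\label{seccourant}

Here and in Sections \ref{secgm} and \ref{seceom} we use only the following properties of a reduction. The subgroup $N$ has Lie algebra $\fs^\perp$, the quotient $T=D/N$ is a torus, and $s$ and $\sigma$ agree in $H^4(N,C;\R)$. The results therefore apply also to the pairs in Proposition \ref{comparison}(1), for every $\kappa$.

Choose an isotropic subspace $\ft\subset\fz$ perfectly paired with $\fs$, and identify it with the Lie algebra of $T$. Identify $\fg$ with the ideal $(\ft\oplus\fs)^\perp$, so that $\fd=\ft\oplus\fg\oplus\fs$. Let $t_i$ be a basis of $\Lambda_T$, and define $t^i\in\fs$ by $2\la t^i,t_j\ra=\delta^i_j$. Given a representative $(\bA,\bar H)$ of $\sigma$, decompose the connection and its curvature as
\[
\bA=\theta^it_i+A^0+\hat\theta_it^i,\qquad\bF=F^it_i+F^0+\hat F_it^i .
\]
Then $\theta$ is a connection on $X\to M$ and $A^0$ is a $K$-invariant connection on $P\to X$. We have $d\bar H=\la F^0\wedge F^0\ra+\hat F_i\wedge F^i$. Put
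\begin{equation}\label{H0}
H^0=\bar H-\hat F_i\wedge\theta^i .
\end{equation}

\begin{proposition}\label{courant}
The pair $(A^0,H^0)$ represents $s$, and there is an isomorphism of Courant algebroids $\cH(A^0,H^0)/T\simeq\cH(\bA,\bar H)$. Hence T-dual backgrounds satisfy $\cH/T\simeq\hat{\cH}/\hat T$.
\end{proposition}
\begin{proof}
We have $dH^0=\la F^0\wedge F^0\ra$ and $CS_3(\bA)=CS_3(A^0)+\frac12(\theta^i\wedge\hat F_i+\hat\theta_i\wedge F^i)$. In the Cartan complex of $N$ acting on $C$, this gives
\[
\Phi(\bA,\bar H)-\Phi(A^0,H^0)=d_N\big(\tfrac12\hat\theta_i\wedge\theta^i\big).
\]
Two real string structures of the same level differ by a class in $H^3(X;\R)$, and this group injects into $H^4(N,C;\R)$. So $(A^0,H^0)$ represents $s$.

An invariant section of $\cH(A^0,H^0)$ has the form $(Y+y^it_i)+x+(\mu_i\theta^i+\xi)$. Here $Y$ is a vector field on $M$ lifted by $\theta$, the coefficients $y^i,\mu_i$ are functions on $M$, the term $x$ is a section of $P\times_K\fg$, and $\xi\in\Omega^1(M)$. Send this section to
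\begin{equation}\label{iso}
Y+(y^it_i+x+\mu_it^i)+\xi .
\end{equation}
This map preserves the pairings and the anchors to $TM$. The terms of (\ref{bracket}) which involve $x,x',\xi,\xi'$ or $F^0$ are pulled back from $M$, and they agree on the two sides. With $y=y^it_i$, the remaining terms on $X$ are
\begin{align*}
[Y+y,Y'+y']&=[Y,Y']+Y(y')-Y'(y)-F^i(Y,Y')t_i,\\
\mathcal{L}_{Y+y}(\mu'_i\theta^i)&=Y(\mu'_i)\theta^i+\mu'_i\,i_YF^i+\mu'_i\,dy^i,\\
-i_{Y'+y'}d(\mu_i\theta^i)&=-Y'(\mu_i)\theta^i-\mu_i\,i_{Y'}F^i+y'^i\,d\mu_i,\\
i_{Y'+y'}i_{Y+y}H^0&=i_{Y'}i_Y\bar H-\hat F_i(Y,Y')\theta^i+y'^i\,i_Y\hat F_i-y^i\,i_{Y'}\hat F_i .
\end{align*}
Replace $\theta^i$ by $t^i$ and use $2\la t^i,t_j\ra=\delta^i_j$. The sum is then exactly the remaining part of (\ref{bracket}) for $(\bA,\bar H)$. The last statement follows because $\cH(\bA,\bar H)$ does not involve the polarisation.
\end{proof}

\section{Examples}\label{secex}

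In this section $x\cdot y=2\la x,y\ra$. The \emph{lattice} of a connected group means the lattice of a maximal torus, with this even form. For a connected group, restriction of $H^4(BG)$ to a maximal torus is injective \cite{hen}, so a level is determined by its form.

\subsection{A circle action which does not lift}\label{secsphere}

Take $P=SU(3)$, $K=U(2)$ and $G=SU(2)$. Then $X\to M$ is the Hopf fibration $S^5\to\mathbb{CP}^2$. For each $k\geq1$ there is a unique string structure whose level takes the value $k$ on a coroot.

The circle action has no lift to the $SU(2)$-bundle $P\to S^5$. Otherwise $P$ would be pulled back from $\mathbb{CP}^2$, and hence from $\mathbb{CP}^2/\mathbb{CP}^1=S^4$. The composite $S^5\to S^4$ is the attaching map of $\mathbb{CP}^3/\mathbb{CP}^1$. It is null-homotopic because $Sq^2$ vanishes on $H^4(\mathbb{CP}^3;\Z_2)$. But $P$ is non-trivial, since $\pi_4SU(3)=0$. So this background lies outside the setting of \cite{bh}.

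Since $H^3(BU(2))=0$, the double has $D=U(2)\times U(1)$. By (\ref{mult}), for a suitable splitting its quadratic form on the lattice $\Z^3$ is
\[
-kxy+(x+y)z .
\]
The $U(2)$-bundle has $c_1=\omega$ and $c_2=\omega^2$, for a generator $\omega\in H^2(\mathbb{CP}^2)$. The equation $L(C)=0$ shows that the $U(1)$-bundle has Chern class $k\omega$.

The centre is given by $x=y$. Apart from $(0,0,1)$, its only isotropic direction has primitive vector $(2,2,k)/\epsilon$, where $\epsilon=\gcd(2,k)$. The corresponding character is
\[
\chi_{\hat S}=\big(4z-k(x+y)\big)/\epsilon .
\]
Thus $\hat X$ has Chern class $3k\omega/\epsilon$, so it is the lens space $S^5/\Z_{3k/\epsilon}$.

If $4\nmid k$, the character is primitive and $\hat N$ is connected. Its lattice is spanned by $\Lambda_{\hat S}$ and the coroot $(1,-1,0)$, so $\hat G=SU(2)$. If $4\mid k$, change the splitting to $z'=z-k(x+y)/4$. Then $\chi_{\hat S}=2z'$ and $\hat S$ is the centre of $U(2)$, so
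\[
\hat G=SO(3)\times\Z_2 .
\]
Disconnected gauge groups therefore occur as duals of simply connected ones.

\subsection{The gauge groups of rank sixteen}

There are exactly two positive definite even unimodular lattices of rank $16$, namely $E_8\oplus E_8$ and $D_{16}^+$ \cite[Chapter V]{ser}. They are the lattices of $E_8\times E_8$ and $Spin(32)/\Z_2$, and their vectors of square $2$ are the coroots. We call these two groups, with these levels, the \emph{heterotic groups}. A closed subgroup is always given the restricted level.

\begin{proposition}\label{narain}
Let $(K,G,P,s)$ be a background of rank $n$ with $o(s)=0$, where $G$ is a connected subgroup of rank $16$ in a heterotic group. Then $D$ is connected, and its lattice $\Gamma$ is even unimodular of signature $(n+16,n)$. Polarisations of rank $n$ correspond to primitive isotropic sublattices $\Sigma\subset\Gamma$ of rank $n$ which are orthogonal to the coroots. The dual gauge group $\hat G$ is a connected subgroup of rank $16$ in the heterotic group with lattice $\Sigma^\perp/\Sigma$.
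\end{proposition}
\begin{proof}
The groups $N$ and $D$ are extensions of connected groups, so they are connected. Hence $\chi_S\colon\Gamma\to\Lambda_S^*$ is onto, and $\Lambda_S^\perp/\Lambda_S$ is the lattice of $G$. Lifts of a basis of $\Lambda_S^*$ span, together with $\Lambda_S$, a unimodular sublattice of signature $(n,n)$. Its orthogonal complement is isomorphic to the lattice of $G$. This proves the first claim.

The coroots of $D$ lie in $\Lambda_S^\perp$ and project to those of $G$, so they have square $2$. By Weyl invariance, the root belonging to a coroot $\alpha$ is $x\mapsto\alpha\cdot x$. So a subtorus is central exactly when it is orthogonal to the coroots, which gives the second claim.

Since $\Sigma$ is primitive and $\Gamma$ is unimodular, the map $\Gamma\to\Sigma^*$ is onto. Thus $\chi_{\hat S}$ is onto on fundamental groups, and $\hat N$ and $\hat G$ are connected. The lattice $\Sigma^\perp/\Sigma$ of $\hat G$ is even, unimodular and positive definite of rank $16$. It is therefore the lattice of a heterotic group $\hat G'$.

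The coroots of $\hat G$ form a set of vectors of square $2$ which is preserved by its own reflections. It is a closed subsystem: if $\alpha+\beta$ has square $2$, then $\alpha\cdot\beta=-1$ and $\alpha+\beta$ is the reflection of $\beta$ in $\alpha$. The corresponding connected subgroup of maximal rank in $\hat G'$ has the same root datum and form as $\hat G$. So it is isomorphic to $\hat G$, compatibly with the levels.
\end{proof}

When $G$ is a maximal torus there are no coroots, and the whole Narain group $O(\Gamma)$ acts on the polarisations. We next remove the assumption on the rank.

\begin{theorem}\label{closed}
Let $(K,G,P,s)$ be a background with $o(s)=0$, where $G$ is a closed subgroup of a heterotic group $G'$. Suppose that $G$ is connected, or that $n=1$ and $K$ is connected. Then the gauge group of every T-dual, with its level, is a closed subgroup of a heterotic group.
\end{theorem}
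\begin{proof}
In both cases $K$ is connected. Let $Z$ be the identity component of its centre, and put $Z_G=Z\cap G$. Then $G=[K,K]Z_G$ and $K=(G\times Z)/Z_G$. If $G$ is connected, then $Z_G$ lies in a maximal torus of $G$. If $n=1$, then $Z_G$ is the kernel of a character of a torus, so it is topologically cyclic. In either case $Z_G$ lies in a maximal torus of $G'$.

Let $G^+$ be the identity component of the centraliser of $Z_G$ in $G'$. It has rank $16$ and contains $G$. Put $K^+=(G^+\times Z)/Z_G$ and $P^+=P\times_KK^+$. By (\ref{les}), $s$ is the restriction of a string structure $s^+$ whose level comes from $G'$.

We claim that $o(s^+)=0$. Let $o'$ be its image in the torsion-free group $H^2(BK^+)\otimes\wedge^2\Lambda^*$. Over $\R$ we have $H^*(BK^+)=H^*(BG^+)\otimes H^*(BT)$. The differential $d_2$ of (\ref{ss}) is induced by the injection $\wedge^2\Lambda^*\to H^2(BT)\otimes\Lambda^*$. Since $d_2o'=0$, the component of $o'$ in $H^2(BG^+;\R)\otimes\wedge^2\Lambda^*$ vanishes. The other component vanishes because $H^2(BT;\R)$ injects into $H^2(BK;\R)$ and $o(s)=0$. So $o(s^+)$ comes from $H^1(M;\wedge^2\Lambda^*)$. This group injects into $H^2(K,P;\wedge^2\Lambda^*)$, and the claim follows.

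Let $(D^+,C^+,\sigma^+)$ be the double of the enlarged background. The preimages $D$ and $C$ of $K$ and $P$, with the restriction of $\sigma^+$, form a double which reduces to $(K,G,P,s)$. By Theorem \ref{main} it is the double of that background. A polarisation $\hat S\subset D$ maps into $Z$, which is central in $K^+$. As $D^+$ is compact and connected, $\hat S$ is central in $D^+$. Then $\hat N=\hat N^+\cap D$, so $\hat G\subset\hat G^+$, and $\hat s$ is the restriction of $\hat s^+$. Now apply Proposition \ref{narain}.
\end{proof}

If $M$ is simply connected, we may replace $K$ by its identity component and $P$ by one of its components. Consider a circle bundle over such a base, with a heterotic gauge bundle, a string structure and a connection invariant up to gauge transformations. Proposition \ref{gauge}, Corollary \ref{classification} and Theorem \ref{closed} show that it always has a full T-dual with structure group in a heterotic group.

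\begin{remark}
One may multiply $K$ and $G$ by a simply connected group $G_1$, at any non-degenerate level. Then $G_1$ is an orthogonal direct factor of $D$, and it is carried unchanged through both proofs. Suppose that $M$ is spin and $\dim X\geq3$. Take $G_1=Spin(\dim X)$ at the negative of its basic level, with the bundle of spin frames of $TM\oplus\R^n$. This bundle pulls back to the spin frame bundle of both $X$ and $\hat X$. So the gravitational term in the anomaly cancellation condition is included. As in \cite{bh}, the connection on this factor is an independent field.
\end{remark}

\begin{remark}\label{limits}
Theorem \ref{main} also applies to the disconnected subgroups of $(E_8\times E_8)\rtimes\Z_2$ and $Spin(32)/\Z_2$ which Theorem \ref{closed} leaves out, and it determines their duals. For these we have not proved that $\hat G$ embeds in one of the two groups compatibly with the level.
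\end{remark}

\subsection{Exchange of the two heterotic groups}

Write $E_8=D_8\cup(D_8+w)\subset\R^8$, where $w=(\frac12,\dots,\frac12)$, and let $\lambda=(e_1;e_1)\in\R^8\oplus\R^8$. The element $\exp\lambda\in E_8\times E_8$ has order $2$. Its centraliser $G$ is a product of two half-spin groups $Spin(16)/\Z_2$. Let $K=(G\times\tilde T)/\Z_2$ be the corresponding extension of the circle, as in Proposition \ref{gauge}. Consider any background with these groups, over any base.

The space $\fz$ is a hyperbolic plane, so $\ft$ is the only isotropic line other than $\fs$. The lattice of $K$ is generated by $E_8\oplus E_8$ and $t_1+\lambda$. The lattice $\Gamma$ is an even extension of it by $\Z t^1$, and $\lambda\cdot\lambda=2$. It follows that $\Gamma$ is generated by
\[
t^1,\qquad t_1+\lambda,\qquad x-(x\cdot\lambda)\,t^1\quad(x\in E_8\oplus E_8).
\]
For $\Sigma=\Gamma\cap\ft$ we obtain
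\[
\Sigma^\perp/\Sigma=\Z\lambda+\{x\in E_8\oplus E_8:x\cdot\lambda\in\Z\}=D_{16}+\Z(w;w)=D_{16}^+ .
\]
This is a neighbour of $E_8\oplus E_8$ in the sense of Kneser \cite{kne}. Every such background thus has a full T-dual with structure group in $Spin(32)/\Z_2$. This is a global form of Ginsparg's duality \cite{gin}, with no further condition on the topology.

The simple factors of $\hat G$ are copies of $Spin(16)$, so $\hat G$ is not isomorphic to $G$. The role of these global forms in the duality was examined by McInnes \cite{mci}. Here the two groups are related as subquotients of $D$.

\section{Generalised metrics}\label{secgm}

\subsection{Doubled fields}

An \emph{invariant field} on a background is a quadruple $(g,A,H,\varphi)$ such that $(A,H)$ represents $s$, the connection $A$ is $K$-invariant, and the Riemannian metric $g$, the form $H$ and the function $\varphi$ are $T$-invariant.

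\begin{definition}
A \emph{doubled field} is a tuple $(\bar g,\bA,\bar H,V,\bar\varphi)$. Here $\bar g$ is a Riemannian metric and $\bar\varphi$ a function on $M$, the pair $(\bA,\bar H)$ represents $\sigma$, and $V\subset\fd_C$ is a negative definite subbundle of rank $n$. It is \emph{admissible} for a polarisation $S$ of rank $n$ if $V\cap\fs^\perp=0$ at every point.
\end{definition}

Recall from \cite[Section 6.1]{bh} that a generalised metric on $\cH$ is a negative definite subbundle of rank $\dim X$. It is admissible if the anchor maps it isomorphically to $TX$. An admissible generalised metric on $\cH(A^0,H^0)$ has the form
\begin{equation}\label{graph}
\{Y-a(Y)-gY+i_YB-\la a(Y),a\ra:Y\in TX\},
\end{equation}
and it corresponds to the triple $(g,A^0+a,H^0+dB+CS(a;A^0))$.

A doubled field defines the subbundle $\{Y-\bar gY:Y\in TM\}\oplus V$ of $\cH(\bA,\bar H)$. Through (\ref{iso}), this is an invariant generalised metric on every reduction. It is admissible exactly when $V\cap\fs^\perp=0$. In that case $V$ has a unique frame of the form
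\begin{equation}\label{frame}
v_i=t_i-a_i-E_{ij}t^j,\qquad E_{ij}=\gamma_{ij}+\la a_i,a_j\ra-B_{ij},
\end{equation}
with $a_i\in\Gamma(P\times_K\fg)$, $\gamma$ symmetric and $B$ skew. We have $\la v_i,v_j\ra=-\gamma_{ij}$, so $\gamma$ is positive definite. Put $a=a_i\theta^i$ and $B=\frac12B_{ij}\theta^i\wedge\theta^j$. Comparing with (\ref{graph}) and adding a rule for the dilaton, we obtain the \emph{induced field}
\begin{equation}\label{induced}
\begin{aligned}
g&=\bar g+\gamma_{ij}\theta^i\theta^j,&A&=A^0+a,\\
H&=H^0+dB+CS(a;A^0),\qquad&e^{-2\varphi}\sqrt{\det\gamma}&=e^{-2\bar\varphi}.
\end{aligned}
\end{equation}

\begin{proposition}\label{onto}
The induced field is an invariant field on the reduction by $S$. Every invariant field is induced by an admissible doubled field.
\end{proposition}
\begin{proof}
The first statement follows from Proposition \ref{courant} and (\ref{relcs}). Conversely, $(g,A,\varphi)$ determines $\bar g,\theta,\gamma,A^0,a_i$ and $\bar\varphi$ through (\ref{induced}). Complete $\theta+A^0$ to a connection $\bA$ on $C$, choose $\bar H$ so that $(\bA,\bar H)$ represents $\sigma$, and take $B=0$. The induced $3$-form then differs from $H$ by an exact invariant form. By averaging, we may write $H$ minus the induced form as
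\[
d\big(\bar\beta+\beta_i\wedge\theta^i+\tfrac12\beta_{ij}\theta^i\wedge\theta^j\big),
\]
with coefficients on $M$. Now replace $\hat\theta_i$ by $\hat\theta_i-\beta_i$ and $\bar H$ by $\bar H+d\bar\beta-\beta_i\wedge F^i$, and take $B_{ij}=\beta_{ij}$. By (\ref{relcs}) the new pair still represents $\sigma$. By (\ref{H0}) the form $H^0$ changes by $d(\bar\beta+\beta_i\wedge\theta^i)$. The new doubled field therefore induces $H$.
\end{proof}

\subsection{The Buscher rules}

Two invariant fields on T-dual backgrounds are \emph{related by the Buscher rules} if they are induced by one doubled field. By the discussion above, the dual field exists if and only if the doubled field is admissible for $\hat S$.

\begin{proposition}\label{admissible}
Consider a doubled field which is admissible for $S$.
\begin{enumerate}
\item If the form on $\fg$ is positive definite, it is admissible for every polarisation of rank $n$.
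\item If $\hat S$ is complementary to $S$ and we take $\ft=\hat{\fs}$, it is admissible for $\hat S$ if and only if $\det E$ vanishes nowhere.
\item If $M$ is compact and $n$ is even, it is admissible for some polarisation complementary to $S$.
\end{enumerate}
\end{proposition}
\begin{proof}
In case (1) the form on $\fd$ has negative index $n$. So $\hat{\fs}^\perp$ is positive semi-definite, and it meets $V$ trivially. Statement (2) follows from $2\la v_i,t_j\ra=-E_{ij}$.

For (3), choose $\ft$ rational and let $J$ be an invertible integral skew matrix. For $k\in\Z$, the vectors $t_j+kJ_{jl}t^l$ span the Lie algebra of a polarisation complementary to $S$. Their pairings with the $v_i$ form the matrix $-\frac12(E+kJ)$. As $E$ is bounded, this matrix is everywhere invertible for large $k$.
\end{proof}

The hypothesis in \cite[Section 6.4]{bh} is that the symmetric part of $E$ is positive definite. It implies the condition in (2), but not conversely.

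\section{Heterotic equations of motion and T-duality}\label{seceom}

\subsection{The doubled Lagrangian}

We write $(\ ,\ )$ for the pairing of forms given by the metric and by $\la\ ,\ \ra$. It is normalised so that wedge products of orthonormal covectors have length one. We put $|\alpha|^2=(\alpha,\alpha)$, which need not be positive for Lie algebra valued forms. The heterotic Lagrangian is $\mathcal{L}\,e^{-2\varphi}\vol_g$, where
\[
\mathcal{L}=R_g+4|d\varphi|^2-\tfrac12|H|^2-|F|^2
\]
and $R_g$ is the scalar curvature. The allowed variations are compactly supported and satisfy $\delta H=d\beta+2\la\delta A\wedge F\ra$ for a $2$-form $\beta$. Those which fix the density $e^{-2\varphi}\vol_g$ give the heterotic equations of motion of \cite[Section 7]{bh}:
\begin{equation}\label{het}
\begin{aligned}
Ric_{\mu\nu}+2\nabla_\mu\nabla_\nu\varphi-\tfrac14H_{\mu\alpha\beta}{H_\nu}^{\alpha\beta}-\la F_{\mu\alpha},{F_\nu}^\alpha\ra&=0,\\
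d^*(e^{-2\varphi}H)&=0,\\
e^{2\varphi}d_A^*(e^{-2\varphi}F)_\mu+\tfrac12H_{\mu\alpha\beta}F^{\alpha\beta}&=0 .
\end{aligned}
\end{equation}
Varying $\varphi$ alone gives the dilaton equation\footnote{The term $|H|^2$ has the opposite sign in the preprint of \cite{bh}. We use the sign which the Lagrangian gives.}
\begin{equation}\label{dil}
R_g+4\Delta\varphi-4|d\varphi|^2-\tfrac12|H|^2-|F|^2=0 .
\end{equation}

For a doubled field, take any local frame $v_i$ of $V$. Put $\gamma_{ij}=-\la v_i,v_j\ra$ and $f_{ijk}=\la v_i,[v_j,v_k]\ra$, and raise indices with $\gamma$. Let $\nabla$ be the covariant derivative of $\bA$, and let $\perp$ denote the projection to $V^\perp$. Define
\begin{align*}
|\bF|_V^2&=|\bF|^2+2\gamma^{ij}\big(\la v_i,\bF\ra,\la v_j,\bF\ra\big),\\
|\nabla V|^2&=\gamma^{ij}\big((\nabla v_i)^\perp,(\nabla v_j)^\perp\big),\\
U(V)&=\tfrac12\gamma^{ik}\gamma^{jl}\la[v_i,v_j],[v_k,v_l]\ra+\tfrac13f_{ijk}f^{ijk},\\
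\bar{\mathcal{L}}&=R_{\bar g}+4|d\bar\varphi|^2-\tfrac12|\bar H|^2-|\bF|_V^2-|\nabla V|^2-U(V).
\end{align*}
These expressions involve neither a choice of frame nor a polarisation. The next computation is a global version of the torus reduction of Maharana and Schwarz \cite{ms}; for non-abelian gauge fields compare \cite{hsz}.

\begin{proposition}\label{lagrangian}
For a doubled field and its induced field, the function $e^{-2\bar\varphi}(\mathcal{L}-\bar{\mathcal{L}})$ on $M$ is the divergence of $-e^{-2\bar\varphi}\,\mathrm{grad}\log\det\gamma$.
\end{proposition}
\begin{proof}
Put $\psi=\frac12\log\det\gamma$ and $|d\gamma|^2=\gamma^{ik}\gamma^{jl}(d\gamma_{ij},d\gamma_{kl})$. The Kaluza--Klein formula for the scalar curvature is
\[
R_g=R_{\bar g}-\tfrac12\gamma_{ij}(F^i,F^j)-\tfrac14|d\gamma|^2-2\Delta_{\bar g}\psi-|d\psi|^2 .
\]
Since $\varphi=\bar\varphi+\frac12\psi$, it gives
\begin{equation}\label{scal}
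\begin{aligned}
R_g+4|d\varphi|^2={}&R_{\bar g}+4|d\bar\varphi|^2-\tfrac12\gamma_{ij}(F^i,F^j)-\tfrac14|d\gamma|^2\\
&-2e^{2\bar\varphi}\,\mathrm{div}\big(e^{-2\bar\varphi}\,\mathrm{grad}\,\psi\big).
\end{aligned}
\end{equation}
Write $\theta^{ij}$ and $\theta^{ijk}$ for wedge products of the $\theta^i$. From (\ref{induced}),
\begin{align*}
F&=(F^0+a_iF^i)+\nabla a_i\wedge\theta^i+\tfrac12[a_i,a_j]\theta^{ij},\\
H&=\bar H+H_i\wedge\theta^i+\tfrac12H_{ij}\wedge\theta^{ij}+\tfrac16H_{ijk}\theta^{ijk},
\end{align*}
where
\begin{align*}
H_i&=-\hat F_i-B_{ij}F^j+2\la a_i,F^0\ra+\la a_i,a_j\ra F^j,\\
H_{ij}&=dB_{ij}+\la\nabla a_i,a_j\ra-\la a_i,\nabla a_j\ra,\\
H_{ijk}&=2\la a_i,[a_j,a_k]\ra .
\end{align*}
We compare terms according to their degree as forms on $M$, using the frame (\ref{frame}). In degree $3$ there is only $\frac12|\bar H|^2$.

In degree $2$ we have $\la v_i,\bF\ra=-\frac12(H_i+\gamma_{ij}F^j)$ and $|\bF|^2=|F^0|^2+(\hat F_i,F^i)$. The formula for $H_i$ gives $|\bF|^2+(H_i,F^i)=|F^0+a_iF^i|^2$. Therefore
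\[
|\bF|_V^2=|F^0+a_iF^i|^2+\tfrac12\gamma^{ij}(H_i,H_j)+\tfrac12\gamma_{ij}(F^i,F^j).
\]

In degree $1$ we have $\nabla v_i=-\nabla a_i-dE_{ij}\,t^j$. Hence $(\nabla v_i,\nabla v_j)=(\nabla a_i,\nabla a_j)$ and $\la\nabla v_i,v_k\ra=\frac12(H_{ik}-d\gamma_{ik})$. Also $\la x^\perp,y^\perp\ra=\la x,y\ra+\gamma^{kl}\la x,v_k\ra\la y,v_l\ra$. Since $H_{ik}$ is skew and $d\gamma_{ik}$ is symmetric,
\[
|\nabla V|^2=\gamma^{ij}(\nabla a_i,\nabla a_j)+\tfrac14\gamma^{ik}\gamma^{jl}(H_{ij},H_{kl})+\tfrac14|d\gamma|^2 .
\]

In degree $0$ we have $[v_i,v_j]=[a_i,a_j]$ and $f_{ijk}=-\frac12H_{ijk}$. Thus
\[
U(V)=\tfrac12\gamma^{ik}\gamma^{jl}\la[a_i,a_j],[a_k,a_l]\ra+\tfrac1{12}H_{ijk}H^{ijk}.
\]

Adding these identities, we find
\[
\tfrac12|\bar H|^2+|\bF|^2_V+|\nabla V|^2+U(V)=\tfrac12|H|^2+|F|^2+\tfrac12\gamma_{ij}(F^i,F^j)+\tfrac14|d\gamma|^2 .
\]
Together with (\ref{scal}) this proves the proposition.
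\end{proof}

\subsection{T-duality invariance of the equations}

\begin{theorem}\label{eom}
Let $(g,A,H,\varphi)$ and $(\hat g,\hat A,\hat H,\hat\varphi)$ be invariant fields on T-dual backgrounds, related by the Buscher rules. Then one satisfies (\ref{het}) if and only if the other does. The same holds for (\ref{dil}).
\end{theorem}
\begin{proof}
Consider compactly supported variations of the doubled field with $\delta\bar H=d\bar\beta+2\la\delta\bA\wedge\bF\ra$. By (\ref{H0}) and (\ref{relcs}),
\begin{align*}
\delta H^0&=2\la\delta A^0\wedge F^0\ra+d\big(\bar\beta-\delta\hat\theta_i\wedge\theta^i\big),\\
\delta\,CS(a;A^0)&=2\la\delta A\wedge F\ra-2\la\delta A^0\wedge F^0\ra-d\la a\wedge(\delta A+\delta A^0)\ra .
\end{align*}
So the induced variation on $X$ satisfies $\delta H=d\beta+2\la\delta A\wedge F\ra$, with
\[
\beta=\bar\beta-\delta\hat\theta_i\wedge\theta^i+\delta B-\la a\wedge(\delta A+\delta A^0)\ra .
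\]
Every invariant compactly supported variation $(\delta g,\delta A,\beta,\delta\varphi)$ arises in this way. Indeed, $\delta g$, $\delta A$ and $\delta\varphi$ determine the variations of $\bar g,\theta,\gamma,A^0,a_i$ and $\bar\varphi$. The remaining parameters $\delta B_{ij}$, $\delta\hat\theta_i$ and $\bar\beta$ can then be chosen to give any invariant $\beta$.

The Euler--Lagrange expressions of an invariant field are invariant. They therefore vanish if and only if they pair to zero with all invariant compactly supported variations. By (\ref{induced}), integration along the fibres takes $e^{-2\varphi}\vol_g$ to $e^{-2\bar\varphi}\vol_{\bar g}$. Proposition \ref{lagrangian} now shows that (\ref{het}) holds if and only if
\[
\int_M\bar{\mathcal{L}}\,e^{-2\bar\varphi}\vol_{\bar g}
\]
is stationary under the variations which fix $e^{-2\bar\varphi}\vol_{\bar g}$. Likewise, (\ref{dil}) holds if and only if it is stationary under variations of $\bar\varphi$ alone. Neither condition refers to the polarisation, so the same conditions characterise the equations for $(\hat g,\hat A,\hat H,\hat\varphi)$.
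\end{proof}

\end{document}
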